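\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Dissections of surfaces and a random walk]{Counting dissections of surfaces with boundaries\\ by means of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Ru\'e found the asymptotic number of dissections of a compact surface having $n$ vertices, all on the boundary, and face degrees in an arbitrary set $\Delta\subseteq\{3,4,5,\ldots\}$. We give a short proof of their theorem, with the same constant and the same error term. The count is reduced to a moment of the positive part of a centred random walk, which the Berry--Esseen theorem evaluates. The same reduction gives their limit law for the number of structuring edges.
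\end{abstract}

\maketitle

\section{Introduction}
The number of triangulations of a convex $n$-gon is a Catalan number, of order $n^{-3/2}4^n$. Bernardi and Ru\'e \cite{BR} showed that on another surface with boundary the factor $4^n$ persists, while the exponent $-3/2$ is multiplied by the Euler characteristic. The aim of this paper is to give a simpler proof of their theorem in its full generality.

\medskip
All surfaces are compact and connected, and they need not be orientable. A \emph{map} on a surface $\mS$ is a finite cell decomposition of $\mS$, taken up to homeomorphism. It is \emph{$\Delta$-angular} if its face degrees lie in $\Delta\subseteq\{3,4,5,\ldots\}$, and \emph{rooted} if a boundary edge is distinguished and oriented. It is a \emph{dissection} if no face visits a vertex twice and two distinct faces meet, if at all, in one vertex or one edge. For $\Delta=\{3\}$, the dissections are the simplicial decompositions of $\mS$.

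Let $\mD(n)$ be the set of rooted $\Delta$-angular dissections of $\mS$ with $n$ vertices, all on the boundary. The main result of \cite{BR} (Theorems 8 and 11 there) is that, for $\mS$ other than the disc and $n$ in the admissible residue class,
\begin{equation}\label{eq:intro}
|\mD(n)|=c(\mS,\Delta)\;n^{-3\chi(\mS)/2}\,\rho^{-n}\,\bigl(1+O(n^{-1/2})\bigr),
\end{equation}
with explicit constants $c(\mS,\Delta)$ and $\rho$, and that the same estimate holds for maps. An edge is \emph{structuring} if it is not on the boundary and cutting along it does not detach a disc. Theorem 19 of \cite{BR} gives the limit law of the number of such edges, divided by $\sqrt n$. We prove all these statements.

\medskip
The proof in \cite{BR}, which is the only one we know of, substitutes trees for the edges and vertices of a \emph{scheme}. It then needs analytic continuations and singular expansions for several series of trees, starting from a theorem of Meir and Moon. Transfer theorems give the coefficients, and the method of moments gives the limit law.

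Here the trees are removed before any estimate is made. Deleting from a map the discs cut off by its edges leaves a \emph{core}. By Lagrange inversion, if $c(m)$ counts rooted cores with $m$ boundary edges, then the number of rooted maps with $n$ boundary edges built on them is exactly
$$\rho^{-n}\;\EE\bigl[\tau^{W_n}c(W_n)\bigr],$$
where $\tau$ is a constant and $W_n$ is a centred random walk, with no conditioning. A core is little more than a tuple of words, and partial fractions show that $\tau^mc(m)$ is, up to an exponentially small error, a polynomial of degree $-3\chi(\mS)$. Hence \eqref{eq:intro} is a Gaussian moment, its error term is the Berry--Esseen rate, and the limit law is a Gaussian law biased by a power. Lagrange inversion and the classical Berry--Esseen theorem are the two results that we quote.

\medskip
Several ideas come from earlier work. The reduction to cores and schemes goes back to Wright \cite{Wright} for graphs, and was used for maps in \cite{CMS,BR}. Our sufficient condition for being a dissection is adapted from the balanced trees of \cite{BR}; imposed on cores, it only asks that some words contain a fixed factor. The closest precedent for the random walk formula is due to Curien, Kortchemski and Marzouk \cite[Section 2.1]{CKM}, who use the cycle lemma to encode by simple walks the maps with a given core, counted by edges and without degree constraints. General limit laws for core sizes in composition schemes are found in \cite{BKW,Stufler}, but we shall not need them. The M\"obius band was treated before \cite{BR} in \cite{ER,NR}, and the analytic method of \cite{BR} was later applied to non-crossing partitions in \cite{RST}.

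\medskip
Section~\ref{sec:def} fixes the notation. Cores are counted in Section~\ref{sec:cores}, and \eqref{eq:intro} is deduced in Section~\ref{sec:dissections}. Section~\ref{sec:law} contains the limit law. The Appendix derives from the Berry--Esseen theorem the estimates on $W_n$ that we use.

\section{Definitions and notations}\label{sec:def}
We fix a non-empty set $\Delta\subseteq\{3,4,5,\ldots\}$ and a surface $\mS$ with non-empty boundary, other than the disc. We put $k=-\chi(\mS)\geq 0$. Implied constants may depend on any parameter that has been fixed. We write $\EE[Y;B]$ for the expectation of $Y$ times the indicator of the event $B$.

\medskip
\noindent\textbf{Constants.}\\
Let $p=\gcd\{\delta-2:\delta\in\Delta\}$ and $\phi(x)=\sum_{\delta\in\Delta}x^{\delta-1}$. This series converges for $|x|<1$, and $\phi'$ increases on $[0,1)$ from $0$ to a limit at least $2$. So there is a unique $\tau\in(0,1)$ with $\phi'(\tau)=1$, and $\phi(\tau)\leq\tau\phi'(\tau)/2=\tau/2$. We set
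\begin{equation}\label{eq:constants}
\rho=\tau-\phi(\tau),\qquad \gamma=\sqrt{\frac{2\rho}{\phi''(\tau)}},\qquad \mu=\tau\phi''(\tau)=\frac{2\tau\rho}{\gamma^2},\qquad \sigma=\frac{\sqrt2\,\tau}{\gamma}.
\end{equation}
The constants $\tau,\rho,\gamma$ are those of \cite{BR}.

\medskip
\noindent\textbf{Gluings.}\\
A \emph{gluing} is a connected map obtained from finitely many polygons by identifying some of their sides in pairs, each pair in either direction. The pairs are the \emph{inner edges}, the other sides are \emph{free}, and the \emph{size} is the number of free sides. A \emph{root} is an oriented free side. By connectedness, a rooted gluing has no non-trivial automorphism. The \emph{dual graph} has a vertex for each polygon and an edge for each inner edge.

The \emph{type} of a gluing is the surface left when a small neighbourhood of every vertex is removed. It consists of a disc for each polygon and a band for each inner edge, so it retracts onto the dual graph. Thus a gluing of type $\mS$ and size $n$, with $f$ polygons and $i$ inner edges, satisfies
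\begin{equation}\label{eq:euler}
i=f+k\qquad\text{and}\qquad n=\sum_P\deg P-2i=\sum_P(\deg P-2)-2k,
\end{equation}
where $P$ runs over the polygons.

Let $\mA(n)$ be the set of rooted $\Delta$-angular gluings of type $\mS$ and size $n$. By \eqref{eq:euler}, it is finite, and it is empty unless $n\equiv-2k \pmod p$. We call such positive integers \emph{admissible}. If all the vertices of a gluing lie on its boundary, then it is homeomorphic to its type and its size is its number of vertices. The gluings of $\mA(n)$ with this property therefore form the set $\mM(n)$ of rooted $\Delta$-angular maps on $\mS$ with $n$ vertices, all on the boundary, and
$$\mD(n)\subseteq\mM(n)\subseteq\mA(n).$$
A $\Delta$-angular gluing whose dual graph is a tree can be drawn as a convex polygon divided by non-crossing diagonals. We call it a \emph{dissected polygon}.

\medskip
\noindent\textbf{Schemes.}\\
A \emph{scheme} is a rooted gluing of type $\mS$ and size $1$ whose polygons have degree at least $3$, not necessarily in $\Delta$. For a scheme, \eqref{eq:euler} reads $\sum_P(\deg P-2)=2k+1$. So there are finitely many schemes, and a scheme $S$ has $i(S)\leq 3k+1$ inner edges, with equality exactly when it is made of $2k+1$ triangles. In that case $S$ is \emph{cubic}, and $a(\mS)$ denotes the number of cubic schemes. The schemes of \cite{BR} are the embedded dual graphs of ours, with a pendant edge added across the root, so $a(\mS)$ is the same number as there.

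We have $a(\mS)>0$. Indeed, $\mS$ is a disc with $k+1$ bands attached, so it is the type of a $(2k+3)$-gon with $k+1$ pairs of sides identified, and this polygon can be triangulated by diagonals.

\section{Enumeration of cores}\label{sec:cores}
A \emph{core} is a $\Delta$-angular gluing of type $\mS$ in which every polygon has at least two glued sides. Rooted cores are built from a scheme by the following two operations, which preserve the type. The variable $x$ marks free sides.

\smallskip
\noindent$\bullet$ Insert free sides at the corners of each polygon so that its degree falls in $\Delta$. For a polygon of degree $d$, the choices are counted by
$$\sum_{\delta\in\Delta}\binom{\delta-1}{d-1}x^{\delta-d}=\frac{\phi^{(d-1)}(x)}{(d-1)!}.$$

\noindent$\bullet$ Open each inner edge and insert a \emph{strip}, that is, a possibly empty row of polygons with two glued sides each. Fix once and for all a crossing direction and a left end for each inner edge of each scheme. A strip is then a word whose letters are the pairs $(l,r)$ of non-negative integers with $l+r+2\in\Delta$; the letter $(l,r)$ is a polygon with $l$ free sides on the left and $r$ on the right. Letters are counted by $\sum_\delta(\delta-1)x^{\delta-2}=\phi'(x)$, and strips by $1/(1-\phi'(x))$.

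\smallskip
Each rooted core arises exactly once. Indeed, the polygons of its strips must be those that have exactly two glued sides and do not carry the root. By connectedness they form rows between the other polygons, each of which has at least three sides that are glued or the root. Collapsing the rows to edges and the remaining non-root free sides to points recovers the scheme. We have proved the following.

\begin{lemma}\label{lem:cores}
The generating function of rooted cores by size is
\begin{equation}\label{eq:cores}
x\sum_{S\ \mathrm{scheme}}\Bigl(\frac1{1-\phi'(x)}\Bigr)^{i(S)}\prod_{P\in S}\frac{\phi^{(\deg P-1)}(x)}{(\deg P-1)!}.
\end{equation}
\end{lemma}

Let $q=\min\Delta-2$, and call \emph{block} the two-letter word $(q,0)(0,q)$. A rooted core is \emph{good} if each of its strips contains four consecutive blocks.

\begin{prop}\label{prop:cores}
Let $c(m)$ be either the number of rooted cores of size $m$, or the number of good ones. In both cases there are a polynomial $Q$ of degree $3k$ and a number $\theta\in(0,1)$ such that $\tau^mc(m)=Q(m)+O(\theta^m)$ for admissible $m$, and the leading coefficient of $Q$ is
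$$\kappa=\frac{p\,a(\mS)}{2\,(3k)!\,(4\tau^2\mu)^k}.$$
\end{prop}

\begin{proof}
Let $B(x)$ count the strips that do not contain four consecutive blocks. Reading a strip eight letters at a time shows that $B$ is bounded coefficientwise by
$$\bigl(1+\phi'(x)+\cdots+\phi'(x)^7\bigr)\sum_{j\geq0}\bigl(\phi'(x)^8-x^{8q}\bigr)^j.$$
Since $\phi'(\tau)^8-\tau^{8q}<1$, the radius of convergence of $B$ exceeds $\tau$. The series $C(x)=\sum_m c(m)x^m$ is \eqref{eq:cores} in the first case, and \eqref{eq:cores} with $\frac1{1-\phi'}-B$ in place of $\frac1{1-\phi'}$ in the second.

If $|x|\leq\tau$ and $\phi'(x)=1$, the triangle inequality forces $x^{\delta-2}=\tau^{\delta-2}$ for all $\delta\in\Delta$, that is, $x^p=\tau^p$. So $C$ is meromorphic in a disc of radius larger than $\tau$, with no poles other than the points $\omega\tau$ with $\omega^p=1$. As $x\to\tau$ we have $1-\phi'(x)\sim\mu(1-x/\tau)$. The cubic schemes dominate, and in both cases
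$$C(x)\sim a(\mS)\,\tau\Bigl(\frac{\mu}{2\tau}\Bigr)^{2k+1}\bigl(\mu(1-x/\tau)\bigr)^{-3k-1}=\frac{a(\mS)}{2(4\tau^2\mu)^k}\,(1-x/\tau)^{-3k-1}.$$
Subtracting the $p$ principal parts from $C$ leaves a series of radius larger than $\tau$. These parts contribute equally to $c(m)$ for admissible $m$, because $C(\omega x)=\omega^{-2k}C(x)$. The result now follows from $[x^m](1-x/\tau)^{-j-1}=\binom{m+j}{j}\tau^{-m}$.
\end{proof}

\section{From cores to dissections}\label{sec:dissections}
We can now turn to the theorem of Bernardi and Ru\'e.

\begin{thm}\label{thm:main}
Let $\mS$ be a surface with boundary other than the disc, and let $\Delta\subseteq\{3,4,5,\ldots\}$ be non-empty. The sets $\mD(n)$, $\mM(n)$ and $\mA(n)$ are empty unless $n\equiv2\chi(\mS)\pmod p$. As $n\to\infty$ in this residue class, each of them has cardinality
$$\frac{p\,a(\mS)\,(8\gamma\rho)^{\chi(\mS)}}{4\,\Gamma(1-3\chi(\mS)/2)}\;n^{-3\chi(\mS)/2}\,\rho^{-n}\,\bigl(1+O(n^{-1/2})\bigr).$$
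\end{thm}

For simplicial decompositions, $p=1$, $\rho=1/4$ and $8\gamma\rho=1$. The congruence was obtained in Section~\ref{sec:def}; the estimate is proved in the next three subsections.

\subsection{Counting gluings with given cores}
By \eqref{eq:euler}, the dual graph of a gluing $G\in\mA(n)$ contains a cycle. Repeatedly deleting the polygons with only one glued side prunes the pendant trees of this graph and preserves the type. What remains is a core, called \emph{the core of $G$}. Conversely, $G$ is recovered by attaching to each free side of its core either nothing or a dissected polygon. For one oriented side, the choices are counted, according to the resulting number of free sides, by the formal series $T(z)$ with $T(0)=0$ and $T=z+\phi(T)$. Equivalently $T=z\,g(T)$, where $g(x)=1/(1-\phi(x)/x)$. The Lagrange inversion formula \cite[Theorem A.2]{FS} states that
\begin{equation}\label{eq:lagrange}
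\frac nm\,[z^n]T(z)^m=[x^{n-m}]g(x)^n\qquad(m,n\geq1).
\end{equation}

The series $g$ has non-negative coefficients. It converges beyond $\tau$, since $\phi(\tau)<\tau$, and $g(\tau)=\tau/\rho$. We may thus define a random variable $\xi$ by
$$\PP(\xi=1-j)=\rho\,\tau^{j-1}\,[x^j]g(x)\qquad(j\geq0).$$
Let $W_n$ be a sum of $n$ independent copies of $\xi$. Then \eqref{eq:lagrange} equals $\rho^{-n}\tau^m\,\PP(W_n=m)$. Also $W_n\equiv n\pmod p$, because $g$ is a series in $x^p$.

\begin{lemma}\label{lem:walk}
Let $\mK$ be any set of unrooted cores. Let $c(m)$ be the number of rooted cores of size $m$ that belong to $\mK$ once the root is forgotten, with $c(m)=0$ for $m\leq0$. Then the number of gluings in $\mA(n)$ whose core lies in $\mK$ is $\rho^{-n}\,\EE\bigl[\tau^{W_n}c(W_n)\bigr]$.
\end{lemma}

\begin{proof}
Let $A_m$ be the number of these gluings whose core has size $m$; necessarily $m\geq1$. Count them with a second root, placed on the core. Choosing the two roots in either order gives $2m\,A_m=2n\,c(m)\,[z^n]T(z)^m$. Hence $A_m=\rho^{-n}\tau^mc(m)\,\PP(W_n=m)$, and we sum over $m$.
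\end{proof}

Since $x-\phi(x)=\rho-\rho(x-\tau)^2/\gamma^2+O(|x-\tau|^3)$, we have, for $s$ near $0$,
\begin{equation}\label{eq:laplace}
\EE\bigl[e^{s\xi}\bigr]=\frac{\rho}{\tau e^{-s}-\phi(\tau e^{-s})}=1+\frac{\sigma^2s^2}2+O(|s|^3).
\end{equation}
So $\xi$ is centred, with variance $\sigma^2$. Put $Z_n=W_n/(\sigma\sqrt n)$ and let $N$ be a standard Gaussian variable. The following consequence of the Berry--Esseen theorem is proved in the Appendix.

\begin{lemma}\label{lem:gauss}
We have $\max_m\PP(W_n=m)=O(n^{-1/2})$. Moreover, for any fixed integer $j\geq0$ and real $t\geq0$,
$$\EE\bigl[Z_n^j;\,Z_n>t\bigr]=\EE\bigl[N^j;\,N>t\bigr]+O(n^{-1/2}).$$
\end{lemma}

\subsection{Good cores give dissections}

\begin{lemma}\label{lem:good}
If the core of $G\in\mA(n)$ can be rooted so as to be good, then $G\in\mD(n)$.
\end{lemma}

\begin{proof}
In each strip choose four consecutive blocks, and cut $G$ along the three edges that separate them. Every cycle of the dual graph runs through a whole strip, so the resulting \emph{pieces} are dissected polygons. They have two properties.
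\begin{enumerate}
\item[(i)] On the boundary of a piece, both neighbours of a cut side are free sides of $G$. Indeed, in the core a block has free sides on its left and on its right, and attaching a dissected polygon replaces a free side by a path of free sides.
\item[(ii)] Each cut edge joins two distinct pieces, and no two cut edges join the same pair. Indeed, each of the two middle blocks of a strip, with the dissected polygons attached to it, is a piece of its own.
\end{enumerate}
By (i), every vertex of $G$ is on the boundary, and every vertex of a piece lies on at most one cut side. Together with (ii), this shows that each piece is embedded in $G$, and that two pieces are disjoint or meet in exactly one cut edge.

In a convex polygon divided by diagonals, a face has distinct vertices, and it meets another face, or a side of the polygon, in nothing, a vertex or an edge. The conditions defining a dissection follow, for faces in the same piece as well as for faces in different pieces.
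\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $n$ be admissible, so that every positive value of $W_n$ is admissible. For both sequences $c$ of Proposition~\ref{prop:cores} and for fixed $t\geq0$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:key}
\EE\bigl[\tau^{W_n}c(W_n);\,Z_n>t\bigr]=\kappa\,(\sigma\sqrt n)^{3k}\Bigl(\EE\bigl[N^{3k};\,N>t\bigr]+O(n^{-1/2})\Bigr).
\end{equation}
Indeed, a monomial of $Q$ of degree $j<3k$ contributes $O(n^{j/2})$, and the remainder $O(\theta^m)$, being summable, contributes $O(n^{-1/2})$.

Take $t=0$. When $c$ counts all rooted cores, the left-hand side is $\rho^n|\mA(n)|$ by Lemma~\ref{lem:walk}. When $c$ counts good cores, it is at most $\rho^n|\mD(n)|$, by Lemma~\ref{lem:good} and by Lemma~\ref{lem:walk} applied to the cores that have a good rooting. Since $\mD(n)\subseteq\mM(n)\subseteq\mA(n)$, all three cardinalities are $\rho^{-n}$ times the right-hand side of \eqref{eq:key}. Finally, the Gaussian moment
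$$\EE\bigl[N^j;\,N>0\bigr]=\frac{j!}{2^{1+j/2}\,\Gamma(1+j/2)}$$
and the values \eqref{eq:constants} give
$$\kappa\,\sigma^{3k}\,\EE\bigl[N^{3k};\,N>0\bigr]=\frac{p\,a(\mS)}{4\,\Gamma(1+3k/2)}\Bigl(\frac{(\tau/\gamma)^3}{4\tau^2\mu}\Bigr)^{k}=\frac{p\,a(\mS)\,(8\gamma\rho)^{-k}}{4\,\Gamma(1+3k/2)}.$$
This constant is positive, and the theorem is proved.\hfill$\square$

\medskip
\noindent\textbf{Remark on the disc.} The disc has no core and is a classical case. By \eqref{eq:lagrange} with $m=1$, it has $\frac\tau n\rho^{-n}\,\PP(W_n=1)$ rooted $\Delta$-angular dissections with $n+1\geq3$ vertices. For $\Delta=\{3\}$ this is the Catalan number $\frac1n\binom{2n-2}{n-1}$; for the asymptotics in general, see \cite[Example VII.13]{FS} and \cite[Proposition 4]{BR}.

\section{Limit laws}\label{sec:law}
Let $X_k$ be a random variable with density $2t^{3k}e^{-t^2}/\,\Gamma\bigl(\frac{3k+1}2\bigr)$ on $[0,\infty)$.

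\begin{thm}\label{thm:law}
Let $U_n$ be the number of structuring edges of a uniformly random element of $\mD(n)$, or of $\mM(n)$. As $n\to\infty$ through admissible values, $U_n/\sqrt n$ converges in distribution to $(\gamma/\rho)\,X_{-\chi(\mS)}$.
\end{thm}

\begin{proof}
Cutting a map of $\mM(n)$ along an inner edge detaches a disc exactly when deleting the dual edge detaches a tree. So the structuring edges are the inner edges of the core. By Theorem~\ref{thm:main}, the proportions of $\mD(n)$ and $\mM(n)$ in $\mA(n)$ tend to $1$. We may therefore take a uniform element of $\mA(n)$ instead, and let $U_n$ be the number of inner edges of its core. Let $K_n$ be the size of that core. By Lemma~\ref{lem:walk} and \eqref{eq:key}, for $t\geq0$,
$$\PP\bigl(K_n>t\sigma\sqrt n\bigr)\longrightarrow\frac{\EE[N^{3k};\,N>t]}{\EE[N^{3k};\,N>0]}=\PP\bigl(\sqrt2\,X_k>t\bigr).$$
As $\sqrt2\,\sigma/\mu=\gamma/\rho$, it remains to show that $\mu U_n/K_n\to1$ in probability.

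Let $c(m,u)$ count the rooted cores of size $m$ with $u$ inner edges. By \eqref{eq:euler}, we may assume $u\leq m+3k$. If the scheme has $i$ inner edges, the strips contain $u-i$ letters in all, and their lengths can be chosen in $\binom{u-1}{i-1}\leq u^{3k}$ ways. Hence $c(m,u)\,x^m=O(u^{3k}\phi'(x)^u)$ for any fixed $x\in(0,1)$. There is a constant $b$ such that $\log\phi'(\tau e^s)\leq\mu s+bs^2$ for small $|s|$, so the choice $x=\tau e^s$ gives
$$\tau^mc(m,u)=O\Bigl(u^{3k}\exp\bigl(s(\mu u-m)+bs^2u\bigr)\Bigr).$$
Fix $\varepsilon>0$ and suppose that $|\mu u-m|>\varepsilon m$. Take $s$ of sign opposite to $\mu u-m$, with $|s|$ a small enough constant. The bound is then exponentially small in $m$, uniformly in $u$, so the sum of $\tau^mc(m,u)$ over all such pairs $(m,u)$ is finite. By Lemmas~\ref{lem:walk} and~\ref{lem:gauss}, only $O(n^{-1/2}\rho^{-n})=o(|\mA(n)|)$ gluings have such a core.
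\end{proof}

\appendix
\section{The Berry--Esseen theorem and truncated moments}
The Berry--Esseen theorem \cite[Section XVI.5]{Feller} reads as follows. \emph{Consider $n$ independent copies of a real random variable with variance $v>0$ and finite third absolute central moment $w$. The distribution function of their standardised sum differs from that of $N$ by at most $3w\,v^{-3/2}n^{-1/2}$.} We combine it with Cram\'er's exponential change of measure.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The first assertion is immediate from the theorem, because $N$ has no atom.

For the second, let $s=1/(\sigma\sqrt n)$, so that $Z_n=sW_n$, and let $\Lambda(s)=\log\EE[e^{s\xi}]$. By \eqref{eq:laplace}, $\Lambda$ is analytic at $0$ and $\Lambda(s)=\sigma^2s^2/2+O(s^3)$. Let $\widetilde\PP$ be the measure under which the steps are independent and have the law of $\xi$ reweighted by $e^{s\xi-\Lambda(s)}$. Their third absolute moments are bounded in $n$, since $\xi\leq1$ makes the weight bounded. Under $\widetilde\PP$, the mean $ns\Lambda'(s)$ and the variance $ns^2\Lambda''(s)$ of $Z_n$ are both $1+O(n^{-1/2})$. The Berry--Esseen theorem therefore gives
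$$\widetilde\PP(Z_n\in I)=\PP(N+1\in I)+O(n^{-1/2}),$$
uniformly over intervals $I$.

Let $h(y)=y^je^{-y}$ for $y>t$ and $h(y)=0$ otherwise. This function is bounded, and its level sets $\{h>\lambda\}$ are intervals. Integrating over $0<\lambda<\sup h$ yields $\widetilde\EE[h(Z_n)]=\EE[h(N+1)]+O(n^{-1/2})$. Since $n\Lambda(s)=1/2+O(n^{-1/2})$, we obtain
$$\EE\bigl[Z_n^j;\,Z_n>t\bigr]=e^{n\Lambda(s)}\,\widetilde\EE[h(Z_n)]=e^{1/2}\,\EE[h(N+1)]+O(n^{-1/2}).$$
Lastly, $e^{1/2}\,\EE[h(N+1)]=\EE[e^Nh(N)]=\EE[N^j;\,N>t]$.
\end{proof}

\end{document}
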